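# Trees for Lazy Contextual Equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Head contextual equivalence in the λ-calculus is equality of Böhm trees up to infinite η-expansion. No such description is known for *lazy* equivalence, which observes weak head normal forms. Finding trees for this equivalence, and for four related ones, is Problem 18 of the TLCA list of open problems.

We prove that lazy equivalence is equality of *saturated* Lévy–Longo trees, obtained by finitely many η-expansions at each node. The saturated tree of a normal form is finite, but it cannot be computed. Indeed, lazy equivalence of two β-normal forms that are *one η-step apart* is $\Pi^0_2$-complete, hence as hard as that of arbitrary terms. It follows that lazy equivalence has no effective tree representation. We prove that the other four equivalences have none either.

## 1 Introduction

The classical results on program equivalence in the λ-calculus replace a quantification over contexts by a comparison of trees. If one observes head normal forms, two terms are equivalent when their Böhm trees agree up to possibly infinite η-expansions [Hyland 1976; Wadsworth 1976]. If one observes normal forms, the same holds with finite η-expansions [Hyland 1975]. Recently, Accattoli et al. [2025] obtained plain Böhm tree equality by counting the interactions between a term and its context. In all three cases, the equivalence of two normal forms can be decided by inspection.

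**The Problem.** Programming languages do not evaluate under abstractions. In call-by-name, the corresponding observation is the weak head normal form, which gives the *lazy* λ-calculus [Abramsky 1990]. Its natural trees, those of Lévy and Longo, are too fine. For instance, $\lambda x.xx$ and $\lambda x.x(\lambda y.xy)$ have different trees, yet no context separates them. One cannot simply add η, since contexts do separate $\lambda x.x$ from $\lambda xy.xy$.

Problem 18 of the TLCA list, stated by Dezani-Ciancaglini, Severi and de Vries, asks for trees whose equality is lazy equivalence [Dezani-Ciancaglini 2001]. It asks the same for four observations from infinitary rewriting: top normal forms, strongly active terms, strongly active terms relative to a set $X$, and head active terms.

**Saturated Trees.** Our first result describes lazy equivalence by trees. To each node of a Lévy–Longo tree we associate the least number of arguments that it can receive during a divergent computation. We then η-expand the node until it has that many abstractions. Two terms are lazily equivalent exactly when the resulting *saturated trees* are equal (Theorem 4.4).

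The expansion is tightly constrained. It only affects nodes that repeat the head variable of an ancestor, and its size is bounded in terms of the arities along the branch. Each normal form thus has a canonical representative, which belongs to an explicit finite list of its η-expansions.

**No Effective Trees.** The definition of saturation quantifies over computations, and one would like a syntactic rule instead. Our main result is that there is none. Let $s$ be a normal form whose only free variable is $x$. Then the normal forms
$$\lambda x.\,x\,(x\,s)\qquad\text{and}\qquad \lambda x.\,x\,(\lambda y.\,x\,s\,y)$$
are lazily equivalent if and only if $s\{x:=\mathsf I\}$ converges, where $\mathsf I$ is the identity. Every closed term is β-equal to some $s\{x:=\mathsf I\}$, so a single η-step encodes the halting problem.

A refinement of this example gives $\Pi^0_2$-completeness. This excludes every tree representation in which the trees of normal forms can be computed, even if those trees are infinite. It also excludes every fully abstract type system whose typing judgements are decidable on normal forms.

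**The Other Observations.** We establish similar obstructions for all the remaining items of Problem 18.

| Observation | The equivalence is | Already on | Theorem |
|---|---|---|---|
| weak head normal forms | $\Pi^0_2$-complete | normal forms one η-step apart | 5.3 |
| top normal forms; strongly active terms | $\Sigma^0_2$-hard | normal forms one η-step apart | 6.5 |
| strongly active terms relative to any set $X$ of normal forms | $\Sigma^0_2$-hard | terms that are normal except for one $\Omega$ | 6.5 |
| head active terms | $\Pi^0_3$-hard | terms with computable Böhm trees | 7.2 |

The problem does not define "tree representation". Section 8 states an effectiveness requirement, met by Böhm, Nakajima, Lévy–Longo and Berarducci trees, under which all five items have a negative answer.

### Overview of the Proof Techniques

**Proof Technique 1: Stack Heights.** We read the observations off the stack of Krivine's machine. Two terms with the same Böhm tree up to η visit the same nodes at the same stack heights, in every context. They differ only in how deeply the stack is popped during each visit. This yields the representation theorem. It also replaces the context lemma for the observations that depend on an entire infinite computation.

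**Proof Technique 2: Forcing the Identity.** The Böhm-out technique substitutes tuplers for variables, and tuplers hide η-expansions. To see the expansion in $x(\lambda y.xsy)$, a context must find a value for $x$ that diverges on $s$, and that also calls its argument with an empty stack. Only the identity can do both. Once $x$ is the identity, a normal form can run an arbitrary program.

## 2 The λ-Calculus

We follow Barendregt [1984], and use confluence and standardization freely. *Normal form* means β-normal form.

**Terms.** A term is *solvable* if its head reduction terminates. We call the result its *hnf*. The *order* $\mathrm{ord}(t)\in\mathbb N\cup\{\infty\}$ is the supremum of the $n$ such that $t$ reduces to a term with $n$ leading abstractions. It is β-invariant. For solvable $t$, it is the number of leading abstractions of the hnf.

We use $\mathsf I=\lambda x.x$, $\mathsf K=\lambda xy.x$, $\mathsf F=\lambda xy.y$, $\Omega=(\lambda x.xx)(\lambda x.xx)$, Turing's fixed point combinator $\Theta$, and the Church numerals $\underline n$ with successor $\mathsf{succ}$. The term $\top=\Theta\mathsf K$ has infinite order and satisfies $\top p=_\beta\top$.

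**Definition 2.1 (Observations).**

1. $\mathcal W$, the set of *weak head normal forms*, consists of the abstractions and the terms $y\,t_1\cdots t_k$.
2. $\mathcal T$, the set of *top normal forms*, consists of the variables, the abstractions, and the applications $tu$ with $\mathrm{ord}(t)=0$. A term with no reduct in $\mathcal T$ is *root-active*.
3. $\mathcal{SA}$, the set of *strongly active forms*, consists of the terms $r\,p_1\cdots p_k$ with $r$ root-active and $k\ge0$.
4. For a set $X$ of normal forms, $\mathcal{SA}_X$ consists of the strongly active forms with all $p_i\in X$.
5. $\mathcal{HA}$, the set of *head active forms*, consists of the terms $\lambda x_1\dots x_n.t$ with $t\in\mathcal{SA}$ and $n\geq 0$.

**Definition 2.2 (Contextual equivalences).** Let $\mathcal P$ be one of these sets. We write $t\Downarrow_{\mathcal P}$ if $t$ has a β-reduct in $\mathcal P$. We write $t\sim_{\mathcal P}u$ if, for every context $C$, we have $C\langle t\rangle\Downarrow_{\mathcal P}$ exactly when $C\langle u\rangle\Downarrow_{\mathcal P}$.

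Each $\mathcal P$ is closed under reduction, which is the reason for taking normal forms in $X$. Hence $\Downarrow_{\mathcal P}$ is β-invariant, and $\sim_{\mathcal P}$ is a congruence containing $=_\beta$. In particular, $t\sim_{\mathcal P}u$ if and only if $\lambda\vec x.t\sim_{\mathcal P}\lambda\vec x.u$, so it suffices to study closed terms.

**Lazy Equivalence.** *Lazy equivalence* is $\sim_{\mathcal W}$. We say that $t$ *converges* if $t\Downarrow_{\mathcal W}$, and that it *diverges* otherwise. The divergent terms are the unsolvable terms of order $0$. They remain divergent under substitution and when applied to arguments.

**Theorem 2.3 (Context lemma [Abramsky and Ong 1993]).** *Let $t,u$ be closed. Then $t\sim_{\mathcal W}u$ if and only if, for all finite lists $\vec p$ of closed terms, $t\vec p$ converges exactly when $u\vec p$ does.*

The lemma is usually stated for closed contexts. This makes no difference, because substituting $\top$ for the free variables of a term preserves both convergence and divergence. By the lemma, all closed divergent terms are lazily equivalent. So are any two open terms whose closed instances are pairwise equivalent.

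**Trees.** We regard every hnf as having infinitely many arguments, by η-expansion.

**Definition 2.4 (Nodes).** The *nodes* $\alpha$ of $t$ are finite sequences of positive integers, and each carries a term $t_\alpha$. The root $\varepsilon$ carries $t$. Every node has its own fresh variables $x^\alpha_1,x^\alpha_2,\dots$

- If $t_\alpha$ is unsolvable, then $\alpha$ has label $\bot$ and no children.
- If $t_\alpha$ has hnf $\lambda x^\alpha_1\dots x^\alpha_n.\,y\,s_1\cdots s_k$, then $\alpha$ has *head* $y$ and label $(y,k-n)$. Its children are all the $\alpha i$, with $t_{\alpha i}=s_i$ for $i\le k$ and $t_{\alpha(k+j)}=x^\alpha_{n+j}$ for $j\ge1$.

The labelled tree is the *Nakajima tree* $\mathrm{NT}(t)$ [Nakajima 1975]. A node is *real* if it is reached using only children with $i\le k$, and *virtual* otherwise. The *Lévy–Longo tree* $\mathrm{LL}(t)$ consists of the real nodes, with their labels and their orders $\mathrm{ord}(t_\alpha)$.

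Thus $\mathrm{LL}(t)=\mathrm{LL}(u)$ exactly when $\mathrm{NT}(t)=\mathrm{NT}(u)$ and $\mathrm{ord}(t_\alpha)=\mathrm{ord}(u_\alpha)$ at all nodes.

**Theorem 2.5 ([Hyland 1976; Wadsworth 1976]).** *Let $t,u$ be closed with $\mathrm{NT}(t)\ne\mathrm{NT}(u)$. Up to exchanging $t$ and $u$, there is a closed context $C$ such that $C\langle t\rangle=_\beta\mathsf I$ and $C\langle u\rangle$ is unsolvable.*

## 3 Stack Heights

We use a substitution-based form of Krivine's machine [2007]. Its stack is infinite, so that it can go under leading abstractions.

**Definition 3.1 (Runs).** A *state* $\langle t\mid\pi\rangle_h$ consists of a term, an infinite sequence of terms, and a *height* $h\in\mathbb Z$. The transitions, called *push* and *pop*, are
$$\langle t\,p\mid\pi\rangle_h\to\langle t\mid p\cdot\pi\rangle_{h+1},\qquad\qquad \langle\lambda x.t\mid p\cdot\pi\rangle_h\to\langle t\{x:=p\}\mid\pi\rangle_{h-1}.$$
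The machine stops on a variable. The *run of $t$* starts from $\langle t\mid a_1\cdot a_2\cdots\rangle_0$, where the $a_i$ are fresh variables. If the run is infinite, the *degree* $\deg(t)\in\mathbb Z\cup\{\pm\infty\}$ is the $\liminf$ of its heights.

Transitions commute with substitution, which gives the following lemma.

**Lemma 3.2 (Instances).** *For every substitution $\sigma$, the run from $\langle t\sigma\mid\pi\rangle_h$ begins with an instance of the run of $t$. The instance is obtained by applying $\sigma$, replacing each $a_i$ by $\pi_i$, and adding $h$ to all heights.*

**Reading the Observations.** Suppose that $t$ has order $0$ and finite degree $k$. From some point on, the height is at least $k$. The $k$ entries just above $a_1\cdot a_2\cdots$ then no longer change, and we call them *frozen*.

**Lemma 3.3 (Observations as heights).**

1. *The run of $t$ is finite exactly when $t$ is solvable. If the hnf is $\lambda a_1\dots a_n.\,y\,s_1\cdots s_k$, the last state is $\langle y\mid s_1\cdots s_k\cdot a_{n+1}\cdots\rangle_{k-n}$.*
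2. *The infimum of the heights in the run of $t$ is $-\mathrm{ord}(t)$.*
3. *$t$ is root-active exactly when it is unsolvable and $\mathrm{ord}(t)=\deg(t)=0$.*
4. *$t\Downarrow_{\mathcal{HA}}$ exactly when $t$ is unsolvable of finite degree. Moreover, $t\Downarrow_{\mathcal{SA}}$ exactly when, in addition, $\mathrm{ord}(t)=0$.*
5. *If $t\Downarrow_{\mathcal{SA}}$, then $t\Downarrow_{\mathcal{SA}_X}$ exactly when each frozen entry has a normal form in $X$.*

*Proof.* Let $-n$ be the least height so far. Read the state $\langle s\mid\pi\rangle_h$ as the term $\lambda a_1\dots a_n.\,s\,\pi_1\cdots\pi_{h+n}$. A push, or a pop to a new least height, preserves this term and decreases the size of $s$. Every other pop is a head step. Together with standardization, this gives (1) and (2).

(3) Root-active terms are unsolvable of order $0$, so assume that $t$ is such a term. If $t\Downarrow_{\mathcal T}$, then by standardization its head reduction reaches some $s\,p$ with $\mathrm{ord}(s)=0$. The entry $p$ is never popped, so $\deg(t)>0$. Conversely, let $\deg(t)>0$. The last state of height $0$ has a term $s\,p$ whose argument is never popped. Hence $\mathrm{ord}(s)=0$ and $t\Downarrow_{\mathcal T}$.

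(4) Let the degree be finite. Choose a state of height $\deg(t)$ after which no smaller height occurs. Its term $r$ is root-active, by Lemma 3.2 and (3). The state reads as $\lambda a_1\dots a_n.\,r\,\vec p$ with $n=\mathrm{ord}(t)$, as required. Conversely, if $t\Downarrow_{\mathcal{HA}}$, then by standardization its head reduction reaches a head active form. Such a form has finite degree by Lemma 3.2, and head steps preserve the degree. Finally, strongly active forms have order $0$.

(5) In the reduct $r\,\vec p$ just obtained, $\vec p$ lists the frozen entries. Every further reduct is $r'\vec p\,'$, with $r'$ a reduct of $r$ and each $p'_i$ a reduct of $p_i$. The decomposition of a strongly active form is unique, because a root-active term applied to at least one argument belongs to $\mathcal T$. We conclude by confluence. ∎

An unsolvable term $t$ therefore has degree $+\infty$ exactly when its order is finite and $t\Downarrow_{\mathcal{HA}}$ fails. In particular, this property is β-invariant.

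**Traces.** We now isolate the part of a run that depends only on Nakajima trees. Fix a closed term $t$ and a context $C$. Put $c=C\langle z\rangle$ with $z$ fresh. Take the disjoint union of the nodes of $t$, of $c$, and of the variables $a_i$, and write $|\nu|$ for the term carried by a node $\nu$.

A *closure* is, inductively, a pair $\kappa=(\nu,\rho)$ of a node and a partial map $\rho$ from variables to closures. Its *value* is obtained from $|\nu|$ by replacing each $x\in\mathrm{dom}\,\rho$ with the value of $\rho(x)$.

**Definition 3.4 (Traces).** A *visit* $\langle\kappa\mid\Pi\rangle_h$ consists of a closure, an infinite sequence of closures, and a height. The *trace of $t$ in $C$* is the following sequence of visits. The first is
$$\big\langle(\varepsilon_c,\;z\mapsto(\varepsilon_t,\emptyset))\;\big|\;(\varepsilon_{a_1},\emptyset)\cdot(\varepsilon_{a_2},\emptyset)\cdots\big\rangle_0 .$$
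If $\nu$ has label $(y,m)$, the successor of $\langle(\nu,\rho)\mid\Pi\rangle_h$ is
$$\big\langle\rho'(y)\;\big|\;(\nu1,\rho')\cdot(\nu2,\rho')\cdots\big\rangle_{h+m},\qquad\text{where }\rho'=\rho\cup\{x^\nu_i\mapsto\Pi_i\mid i\ge1\}.$$
There is no successor if the label is $\bot$, or if $y\notin\mathrm{dom}\,\rho'$.

The closures $(\nu i,\rho')$ are *created* by this step. We regard closures created by different steps as different.

The definition mentions only labels. Hence **two closed terms with the same Nakajima tree have the same trace in every context**.

**Lemma 3.5 (Runs from traces).** *The run of $C\langle t\rangle$ is a concatenation of segments, one for each visit of the trace. The segment of $\langle(\nu,\rho)\mid\Pi\rangle_h$ starts from the state obtained by taking values, and is an instance of the run of $|\nu|$. The infimum of its heights is therefore $h-\mathrm{ord}(|\nu|)$. If the trace is infinite, then so is the run.*

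*Proof.* Taking values in the first visit gives the initial state. Consider any visit, and apply Lemma 3.2 to $|\nu|$. If $|\nu|$ is unsolvable, its instance is the rest of the run.

Otherwise, let the hnf of $|\nu|$ have $n$ abstractions, head $y$, and $k$ arguments. The segment ends at height $h+k-n$. The first $k$ entries of the stack are then the values of $(\nu1,\rho'),\dots,(\nu k,\rho')$. Entry $k+j$ is the value of $\Pi_{n+j}$, which is also the value of $(\nu(k+j),\rho')$. If $y\in\mathrm{dom}\,\rho'$, the current term is the value of $\rho'(y)$, so we have reached the next visit. If not, the run and the trace both stop.

A segment has no transitions only if $|\nu|$ is a variable $y$. The next closure is then $\rho(y)$, a proper constituent of the current one. Closures are well-founded, so this cannot happen infinitely many times in a row. ∎

**Lemma 3.6 (Calls).** *Let $\langle\kappa\mid\Pi\rangle_h$ be a visit such that the entries of $\Pi$ were created after $\kappa$. If the value of $\kappa$ has an hnf $\lambda x_1\dots x_n.\,x_l\,s_1\cdots s_k$ with $l\le n$, then the first entry of $\Pi$ to be visited is $\Pi_l$, at height $h+k-n$. Otherwise, no entry of $\Pi$ is visited. Which case holds, and the numbers $l$ and $k-n$, are unchanged if $t$ is replaced by a term with the same Nakajima tree.*

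*Proof.* Replace $\Pi$ by a stack of fresh variables. The proof of Lemma 3.5 shows that the resulting trace describes the run of the value of $\kappa$. It thus visits the $l$-th fresh variable exactly when that run stops on it. Until then, it proceeds as the original trace does. The last claim holds because traces depend only on labels. ∎

## 4 Saturated Lévy–Longo Trees

Throughout this section, $t$ and $u$ are closed. By Lemma 3.3, a term diverges exactly when its run is infinite and has no negative height. An η-expansion at a node lowers the least height of each visit to that node by one. It can thus be observed only if some divergent computation visits the node with too few arguments.

**Definition 4.1 (Saturation).** Let $\alpha$ be a node of $t$. Consider the traces of $t$ in the contexts $\langle\cdot\rangle\vec p$, where $\vec p$ is a list of closed terms such that $t\vec p$ diverges. Then $\mathrm{sat}_t(\alpha)$ is the least height at which one of these traces visits $\alpha$. It is $\infty$ if none does.

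**Bounding the Saturation.** The next lemma is a Böhm-out argument [Böhm 1968] that keeps track of heights.

**Lemma 4.2 (Böhm-out with heights).** *Let $\alpha=i_1\cdots i_r$ be a node of $t$. Then $\mathrm{sat}_t(\alpha)\ge\mathrm{ord}(t_\alpha)$. Moreover:*

1. *Equality holds if $t_\alpha$ is unsolvable.*
2. *Equality holds if the head of $\alpha$ is not the head of a proper ancestor. In particular, $\mathrm{sat}_t(\alpha)=0$ for virtual $\alpha$.*
3. *Let the hnf of $t_\alpha$ have $n$ abstractions and $k$ arguments. Let $N\ge1$ bound all the $i_j$ and the numbers of arguments at $\alpha$ and its ancestors. Then $\mathrm{sat}_t(\alpha)\le n+N-k+1$.*

*Proof.* A visit at height $h$ in a divergent computation satisfies $h-\mathrm{ord}(t_\alpha)\ge0$, by Lemma 3.5. This gives the lower bound.

For the upper bounds, choose $N$ as in (3), disregarding $\alpha$ itself if it is unsolvable. Define the tupler and the selectors
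$$\mathsf P=\lambda m_1\dots m_N f.\,f\,m_1\cdots m_N,\qquad\qquad \mathsf S_i=\lambda m_1\dots m_N.\,m_i .$$
Put $\alpha_j=i_1\cdots i_j$. For $j<r$, let the hnf at $\alpha_j$ have $n_j$ abstractions and $k_j$ arguments. Let $\vec b_j$ consist of $n_j+N-k_j$ copies of $\mathsf P$, followed by $\mathsf S_{i_{j+1}}$. We apply $t$ to $\vec b_0\cdots\vec b_{r-1}\,\vec q$, with $\vec q$ chosen below.

We claim that the trace visits each $\alpha_j$ with pending arguments $\vec b_j\cdots\vec b_{r-1}\,\vec q$, and that no negative height occurs on the way. This is clear for $j=0$. Suppose that it holds up to some $j<r$.

Since $t$ is closed, the head of $\alpha_j$ is some $x^{\alpha_l}_e$ with $l\le j$. If $\alpha_j$ is real, then $e\le n_l$. If it is virtual, then $l=j-1$ and $e=n_l+i_j-k_l$. In both cases $e\le n_l+N-k_l$, so the head has value $\mathsf P$. The tupler pops the first $N+1$ children of $\alpha_j$, which exhausts $\vec b_j$. The last of these children has value $\mathsf S_{i_{j+1}}$, and it selects the child $\alpha_{j+1}$. This proves the claim.

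Hence $\alpha$ is visited at a height equal to the length of $\vec q$. It remains to choose $\vec q$ so that the computation diverges.

1. There is nothing to prove if the order is infinite. Otherwise, let $\vec q$ be $\mathrm{ord}(t_\alpha)$ copies of $\Omega$. The last segment of the run is infinite, and its least height is $0$.
2. Let $\vec q$ be $\mathrm{ord}(t_\alpha)$ copies of $\Omega$. If the head of $\alpha$ is bound at a proper ancestor, also replace the corresponding copy of $\mathsf P$ by $\Omega$. This does not affect the claim, since that variable is not the head of any $\alpha_j$ with $j<r$. The visit to $\alpha$ now calls $\Omega$ without reaching a negative height. For the last assertion, the head of a virtual node is one of the extra variables of its parent, so it is not the head of a proper ancestor.
3. By (2), we may assume that the head of $\alpha$ is the head of a proper ancestor. It then has value $\mathsf P$. Let $\vec q$ be $n+N-k+1$ copies of $\Omega$. The tupler is called at height $N+1$, descends to height $0$, and calls $\Omega$. ∎

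**Definition 4.3 (Saturated tree).** The tree $\mathrm{ST}(t)$ is obtained from $\mathrm{LL}(t)$ by the following replacement at each solvable node $\alpha$, where $m=\mathrm{sat}_t(\alpha)$:
$$\lambda x_1\dots x_n.\,y\,s_1\cdots s_k\quad\rightsquigarrow\quad\lambda x_1\dots x_m.\,y\,s_1\cdots s_k\,x_{n+1}\cdots x_m .$$

By Lemma 4.2, this is well defined. The resulting tree has the same Nakajima tree as $t$, and it has order $\mathrm{sat}_t(\alpha)$ at *every* node $\alpha$, including the unsolvable and the virtual ones. Therefore $\mathrm{ST}(t)=\mathrm{ST}(u)$ exactly when $\mathrm{NT}(t)=\mathrm{NT}(u)$ and $\mathrm{sat}_t=\mathrm{sat}_u$.

**Theorem 4.4 (Tree characterization of lazy equivalence).** *The following are equivalent:*

1. *$t\sim_{\mathcal W}u$;*
2. *$\mathrm{ST}(t)=\mathrm{ST}(u)$;*
3. *$\mathrm{NT}(t)=\mathrm{NT}(u)$, and every node $\alpha$ satisfies $\mathrm{ord}(u_\alpha)\le\mathrm{sat}_t(\alpha)$ and $\mathrm{ord}(t_\alpha)\le\mathrm{sat}_u(\alpha)$.*

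*Proof.* (1 ⇒ 2) Suppose that the Nakajima trees differ. Theorem 2.5 then gives a closed unsolvable $v$ with $v\sim_{\mathcal W}\mathsf I$. If $v$ has infinite order, then $v\,\Omega$ converges while $\mathsf I\,\Omega$ diverges. If $v$ has finite order $n$, then applying $n+1$ copies of $\top$ makes $v$ diverge and $\mathsf I$ converge. Both cases are contradictory.

So $t$ and $u$ have the same Nakajima tree, hence the same traces. They also diverge on the same lists $\vec p$. Thus $\mathrm{sat}_t=\mathrm{sat}_u$.

(2 ⇒ 3) This follows from the lower bound in Lemma 4.2.

(3 ⇒ 1) Let $t\vec p$ diverge, with $\vec p$ closed. Its trace is infinite or ends at a $\bot$ node. The trace of $u$ is the same, so the run of $u\vec p$ is infinite.

A visit to a node outside $u$ has the same least height in both runs. A visit to a node $\alpha$ of $u$ has height $h\ge\mathrm{sat}_t(\alpha)\ge\mathrm{ord}(u_\alpha)$. By Lemma 3.5, the run of $u\vec p$ has no negative height, so $u\vec p$ diverges. We conclude by symmetry and Theorem 2.3. ∎

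**Corollary 4.5.**

1. *If no variable is the head of two nodes on a branch of $\mathrm{LL}(t)$, then $\mathrm{ST}(t)=\mathrm{LL}(t)$. On such terms, lazy equivalence is Lévy–Longo tree equality.*
2. *If $t$ is a normal form, then $\mathrm{ST}(t)$ is a finite normal form $t^\ast$, and $t^\ast\sim_{\mathcal W}t$. Every closed term lazily equivalent to $t$ normalizes to one of the finitely many η-reducts of $t^\ast$.*

*Proof.* Point (1) follows from Lemma 4.2(2). In (2), finiteness follows from Lemma 4.2(3), and the pair $t,t^\ast$ satisfies Theorem 4.4(3). If $u\sim_{\mathcal W}t$, then $t^\ast=\mathrm{ST}(u)$ is an η-expansion of $\mathrm{LL}(u)$. So $\mathrm{LL}(u)$ is finite and has no unsolvable node, which makes it the normal form of $u$. ∎

**Example 4.6.** Consider the node $1$ of $t=\lambda x.xx$. The divergent term $t\,\mathsf I\,\Omega$ visits it at height $1$. Any visit to it requires the value of $x$ to be solvable. That value is closed, so it has positive order, and a visit at height $0$ leads to convergence. Hence $t^\ast=\lambda x.x(\lambda y.xy)$.

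## 5 Undecidability, or Forcing the Identity

By Lemma 4.2, there are only finitely many candidates for $t^\ast$. We now show that choosing among them is as hard as lazy equivalence in general.

**Lemma 5.1 (Forcing).** *Let $p$ be closed with $p\ne_\beta\mathsf I$. Then, for every term $s$ and fresh $y$,*
$$p\,(p\,s)\;\sim_{\mathcal W}\;p\,(\lambda y.\,p\,s\,y).$$

*Proof.* It suffices to consider closed instances, so let $s$ be closed. If $p\,s$ converges, it reduces to an abstraction. Then $p\,s=_\beta\lambda y.p\,s\,y$, and we are done.

Suppose that $p\,s$ diverges. Then $\mathrm{ord}(p)\le1$. We show that both sides diverge, which makes them equivalent.

- If $p$ is unsolvable, then $p\,r$ diverges for every $r$, by Lemmas 3.2 and 3.3.
- If $p$ is solvable, then, being closed, it has an hnf $\lambda m.\,m\,r_1\cdots r_k$. We have $k\ge1$, since $p\ne_\beta\mathsf I$. Both sides therefore reduce to $p\,s$ applied to $k$ arguments. On the right, the first of these arguments consumes $\lambda y$. ∎

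**Hiding Redexes.** For a fresh variable $x$, define $s^x$ by
$$z^x=z,\qquad(\lambda z.s)^x=\lambda z.s^x,\qquad(s\,r)^x=x\,s^x\,r^x .$$
Then $s^x$ is a normal form, and $s^x\{x:=\mathsf I\}\to^*_\beta s$. We extend the translation to contexts by treating the hole as a variable.

**Proposition 5.2 (Every η-step can be moved to normal forms).** *Let $D\langle s\rangle$ be closed, and let $x,y$ be fresh. Put*
$$t=\lambda x.\,D^x\langle x\,(x\,s^x)\rangle,\qquad\qquad u=\lambda x.\,D^x\langle x\,(\lambda y.\,x\,s^x\,y)\rangle .$$
*Then $t$ and $u$ are closed normal forms, $u\to_\eta t$, and*
$$t\sim_{\mathcal W}u\quad\Longleftrightarrow\quad D\langle s\rangle\sim_{\mathcal W}D\langle\lambda y.s\,y\rangle .$$

*Proof.* Every application in $t$ and $u$ is headed by $x$, so both terms are normal. Both are abstractions. By Theorem 2.3, they are equivalent exactly when $t\,p\sim_{\mathcal W}u\,p$ for all closed $p$.

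For $p\ne_\beta\mathsf I$, this always holds, by Lemma 5.1 and congruence. For $p=_\beta\mathsf I$, we have $t\,p=_\beta D\langle s\rangle$ and $u\,p=_\beta D\langle\lambda y.s\,y\rangle$. ∎

Recall that totality of the $e$-th partial computable function $\varphi_e$ is $\Pi^0_2$-complete, and that finiteness of its domain $W_e$ is $\Sigma^0_2$-complete [Rogers 1967]. All our reductions are many-one.

**Theorem 5.3 (One η-step is $\Pi^0_2$-complete).** *The following problem is $\Pi^0_2$-complete: given closed normal forms $t,u$ with $u\to_\eta t$, decide whether $t\sim_{\mathcal W}u$.*

*Proof.* Convergence is $\Sigma^0_1$, so $\sim_{\mathcal W}$ is $\Pi^0_2$ on all terms.

For hardness, fix $e$. Compute a closed $B$ such that $B\,\underline n\,\underline i$ is β-equal to $\mathsf K$ if $\varphi_e(n)$ halts within $i$ steps, and to $\mathsf F$ otherwise. Put
$$s=\Theta\,\big(\lambda r\,i.\,B\,z\,i\,\mathsf I\,(r\,(\mathsf{succ}\,i))\big)\,\underline0,\qquad\qquad s_n=s\{z:=\underline n\}.$$
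If $\varphi_e(n)$ halts, then $s_n=_\beta\mathsf I$. Otherwise, the run of $s_n$ re-enters the loop at height $0$ forever, without going lower, so $s_n$ diverges. Now take the context
$$D=\Theta\,\big(\lambda r\,z\,f.\,f\,\langle\cdot\rangle\,(r\,(\mathsf{succ}\,z))\big)\,\underline0,$$
which captures $z$. The term $D\langle s\rangle$ unfolds to the stream $\lambda f.f\,s_0\,(\lambda f.f\,s_1\cdots)$. The term $D\langle\lambda y.s\,y\rangle$ unfolds to the stream of the terms $\lambda y.s_n\,y$.

If $\varphi_e$ is total, all entries of both streams are β-equal to $\mathsf I$. The streams then have the same Lévy–Longo tree, so they are equivalent by Theorem 4.4(3). If $\varphi_e(n)$ does not halt, apply both streams to $n$ copies of $\mathsf F$ and then to $\mathsf K$. This yields the divergent term $s_n$ on one side, and an abstraction on the other.

The streams are thus equivalent exactly when $\varphi_e$ is total. We conclude by Proposition 5.2. ∎

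**Corollary 5.4 (Complexity of saturation).** *Given a closed normal form $t$ and a node $\alpha$, it is $\Pi^0_2$-complete to decide whether $\mathrm{sat}_t(\alpha)\ge1$.*

*Proof.* The condition says that every $t\vec p$ whose trace visits $\alpha$ at height $0$ converges. This is $\Pi^0_2$. In Proposition 5.2, $t$ and $u$ have the same Nakajima tree, and their orders differ only at the node $\alpha$ carrying $x\,s^x$, where they are $0$ and $1$. By Theorem 4.4(3), they are equivalent exactly when $\mathrm{sat}_t(\alpha)\ge1$. ∎

So the quantification in Definition 4.1 cannot be replaced by a condition of lower logical complexity.

## 6 Top Normal Forms and Strongly Active Terms

These observations depend on the limit behaviour of a run, during which a context may use infinitely many copies of a term. We therefore redo the forcing argument directly on runs.

**Terms of a Given Degree.** A *schedule* is a computable sequence $d$ of integers with $0\le d_i\le i$. From a program for $d$, we can compute a closed $E$ such that
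$$E\,\underline i\;=_\beta\;\underline{d_i}\,(\lambda g\,f\,y.\,g\,(f\,y))\,\mathsf I\;=_\beta\;\lambda f\,y_1\dots y_{d_i}.\,f\,y_1\cdots y_{d_i}.$$

**Lemma 6.1.** *Let $U=\Theta\,(\lambda r\,z.\,E\,z\,(r\,(\mathsf{succ}\,z)\,\mathsf I))$. Then $U\,\underline0$ is unsolvable, has order $0$, and has degree $\liminf_i\,(i-d_i)$.*

*Proof.* Let $n=_\beta\underline i$. From $\langle U\,n\mid\pi\rangle_i$, the run reaches $\langle E\,n\mid(U\,(\mathsf{succ}\,n)\,\mathsf I)\cdot\pi\rangle_{i+1}$ without going below $i$. By Lemma 3.2, it then descends to height $i-d_i\ge0$ and returns to height $i$, with current term $U\,(\mathsf{succ}\,n)\,\mathsf I$. One push starts the next round, at height $i+1$. ∎

**The Two Terms.** Fix a closed term $s$ and $q\in\{\mathsf I,\Omega\}$, and put
$$t=\lambda x.\,x\,\big(\lambda w.\,x\,(x\,s^x)\big)\,q,\qquad\qquad u=\lambda x.\,x\,\big(\lambda w.\,x\,(\lambda y.\,x\,s^x\,y)\big)\,q .$$
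Then $t\,\mathsf I\to^*_\beta s$ and $u\,\mathsf I\to^*_\beta\lambda y.s\,y$. If $s$ is root-active, the context $\langle\cdot\rangle\mathsf I$ thus separates $t$ and $u$ for $\mathcal T$, for $\mathcal{SA}$, and for every $\mathcal{SA}_X$.

*Until Theorem 6.5, we assume instead that $s$ is unsolvable of degree $+\infty$.* We show that no context then separates them.

**Marks.** Extend terms with a constructor $[r]$, called a *mark* with *content* $r$. For a marked term $r$, let $r^-$ be the result of erasing the marks. Let $r^+$ be the result of replacing each $[r']$ by $\lambda y.r'\,y$, recursively. Then $t=M^-$ and $u=M^+$, where
$$M=\lambda x.\,x\,\big(\lambda w.\,x\,[x\,s^x]\big)\,q .$$
We add to the machine the transition $\langle[r]\mid\pi\rangle_h\to\langle r\mid\pi\rangle_h$, called a *crossing*. Lemma 3.2 remains valid.

The marked run of $r$ describes two ordinary runs. That of $r^-$ omits the crossings. That of $r^+$ replaces each crossing at height $h$ by a pop and a push, which pass through height $h-1$ and restore the stack. The three runs are either all finite or all infinite.

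The mark in a copy of $M$ can be crossed only after that copy has been *opened* by a step
$$\langle M\mid p\cdot\pi\rangle_{h+1}\to\langle p\,(\lambda w.\,p\,[v])\,q\mid\pi\rangle_h,\qquad\text{where } v=p\,(s^x\{x:=p\}).$$
Later steps may duplicate $[v]$. They do not change its content, since free variables of a state are never substituted. We call the opening *critical* if $\mathrm{ord}(v^-)=0$.

**Lemma 6.2 (Critical openings).** *After a critical opening as above, one of the following holds:*

- (a) *the run is infinite, and its heights tend to $+\infty$;*
- (b) *$q$ is pushed and never popped, and the mark of this opening is crossed at most once, at a height greater than $h$.*

*Proof.* Since $\mathrm{ord}(v^-)=0$, we have $\mathrm{ord}(p^-)\le1$. Two pushes lead to $\langle p\mid(\lambda w.p\,[v])\cdot q\cdot\pi\rangle_{h+2}$.

Suppose that $p^-$ is unsolvable, or that its head variable is free. The rest of the run is then an instance of the run of $p$. It stays above $h$ and never crosses our mark, so (b) holds.

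Otherwise, $p^-$ has an hnf $\lambda m.\,m\,r_1\cdots r_k$. The run then passes through
$$\langle\lambda w.p\,[v]\mid\cdots\rangle_{h+k+1}\;\to\;\langle p\,[v]\mid\cdots\rangle_{h+k}\;\to^*\;\langle[v]\mid\cdots\rangle_{h+2k}.$$
Since $v^-$ has order $0$, the rest of the run is an instance of the run of $v$. It never pops the current stack, and it never meets our mark again.

If $k\ge1$, all heights since the push of $q$ exceed $h$, so (b) holds. If $k=0$, then $p^-=_\beta\mathsf I$ and $v^-=_\beta s$. Hence $\deg(v^-)=+\infty$, and (a) holds. ∎

**Proposition 6.3.** *For every context $C$, the terms $C\langle t\rangle$ and $C\langle u\rangle$ are both solvable, or both have degree $+\infty$, or they have the same order and the same degree. Hence $t\sim_{\mathcal T}u$ and $t\sim_{\mathcal{SA}}u$.*

*Proof.* Consider the marked run of $C\langle M\rangle$. If it is finite, both terms are solvable. If its heights tend to $+\infty$, both have degree $+\infty$. In the remaining case, every critical opening satisfies (b).

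To each crossing, at height $h'$ say, we assign a moment of the marked run whose height is at most $h'-1$.

- If the mark comes from a non-critical opening, its content has positive order. The run then reaches height $h'-1$ after the crossing, and we take the first such moment.
- If the mark comes from a critical opening, we take the moment just after that opening.

Each moment is assigned to finitely many crossings. These are crossings that precede it, together with at most one more, by (b). The extra states in the run of $C\langle u\rangle$ therefore change neither the infimum nor the $\liminf$ of the heights. We conclude by Lemma 3.3. ∎

**Observing the Frozen Entries.** The observation $\mathcal{SA}_X$ also inspects normal forms, and could thus see the η-expansion directly. Choosing $q=\Omega$ prevents this.

**Proposition 6.4.** *If $q=\Omega$, then $t\sim_{\mathcal{SA}_X}u$ for every set $X$ of normal forms.*

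*Proof.* Call a marked term *tame* if each of its marks either is the mark of a copy of $M$, or has a content of positive order after erasure. Positive order is stable under substitution. Hence every transition other than a critical opening preserves the tameness of all terms in the state.

*Claim: if $r$ is tame and $n$ is a normal form, then $r^-\to^*_\beta n$ if and only if $r^+\to^*_\beta n$.*

We use induction on $n$. If either side holds, the marked run of $r$ is finite. It has no critical opening, since by Lemma 6.2 such an opening would make $\Omega$ an argument of both hnfs. So all its states are tame, and every crossing at a height $h'$ is followed by height $h'-1$. Therefore $r^-$ and $r^+$ have the same order. Their hnfs are $\lambda\vec a.\,y\,r_1^-\cdots r_k^-$ and $\lambda\vec a.\,y\,r_1^+\cdots r_k^+$ for some tame $r_i$. The induction hypothesis applies to the $r_i$, which proves the claim.

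Now fix $C$. By Proposition 6.3, we may assume that $C\langle t\rangle$ and $C\langle u\rangle$ both have order $0$ and the same finite degree $k$. Their frozen entries are then $r_1^-,\dots,r_k^-$ and $r_1^+,\dots,r_k^+$, where the $r_i$ are the frozen entries of the marked run.

If there is a critical opening, some $r_i$ is $\Omega$, and neither term reduces into $\mathcal{SA}_X$. Otherwise all the $r_i$ are tame, and we conclude by the claim and Lemma 3.3(5). ∎

**Theorem 6.5.** *The relations $\sim_{\mathcal T}$ and $\sim_{\mathcal{SA}}$ are $\Sigma^0_2$-hard on closed normal forms that are one η-step apart. For every set $X$ of normal forms, $\sim_{\mathcal{SA}_X}$ is $\Sigma^0_2$-hard on closed terms that are normal except for one argument $\Omega$.*

*Proof.* Given $e$, let $d_i=i$ if a new element enters $W_e$ at stage $i$, and $d_i=0$ otherwise. Let $s$ be the term of Lemma 6.1. If $W_e$ is infinite, then $s$ is root-active, so $t$ and $u$ are separated. If $W_e$ is finite, then $\deg(s)=+\infty$, so they are equivalent. Here we use Proposition 6.3 with $q=\mathsf I$, and Proposition 6.4 with $q=\Omega$. ∎

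## 7 Head Active Terms

Normal forms cannot provide an obstruction for $\sim_{\mathcal{HA}}$. By Lemma 3.5, finitely many η-expansions in a normal form change degrees by a bounded amount, so they are never observed. We use infinite trees instead, with expansions of growing size.

**Walls.** Given a schedule $d$, and $E$ as in Section 6, put
$$G=\Theta\,\Big(\lambda r\,z\,x.\;\mathsf{succ}\,z\,(\lambda f.f\,\Omega)\,\big(x\,(z\,\mathsf K\,(E\,z\,(x\,(r\,(\mathsf{succ}\,z)\,x))))\big)\Big),\qquad u_d=G\,\underline0 .$$
Writing $g_i=G\,\underline i\,x$, we have $u_d=_\beta\lambda x.g_0$ and
$$g_i\;=_\beta\;x\;\big(\lambda w_1\dots w_i\,y_1\dots y_{d_i}.\;x\,g_{i+1}\,y_1\cdots y_{d_i}\big)\;\underbrace{\Omega\cdots\Omega}_{i+1}.\tag{$\ast$}$$

Let $u_0$ be the term of the zero schedule. Let $\alpha_i=1^{2i}$ and $\gamma_i=1^{2i+1}$ be the two nodes with head $x$ displayed in $(\ast)$. The terms $u_0$ and $u_d$ have the same Nakajima tree, and all their unsolvable nodes are β-equal to $\Omega$. Their orders differ only at the nodes $\gamma_i$, where they are $i$ and $i+d_i$.

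The copies of $\Omega$ act as a wall. To get past it, the value of $x$ must either call its first argument, or have enough abstractions to hide the expansion.

**Proposition 7.1.** *$u_0\sim_{\mathcal{HA}}u_d$ if and only if $i-d_i$ tends to infinity.*

*Proof.* Fix a context, and consider the common trace of $u_0$ and $u_d$. We call the two runs *left* and *right*, respectively. If the trace is finite, either both runs stop, or they have the same degree. So assume that it is infinite. It then visits no $\bot$ node.

Each visit to the root $\alpha_0$ binds $x$ to some closure $\kappa$. Call the visit *rigid* if the value of $\kappa$ has an hnf whose head is its first bound variable. By Lemma 3.6, this does not depend on the side.

*Case 1: there is a rigid visit*, say at height $h+1$. By Lemma 3.6, every call to $\kappa$ from a node $\alpha_i$ or $\gamma_i$ leads to the first child of that node. The call changes the height by a fixed amount, which we write as $\delta-1$. On either side, it descends by at most a constant.

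The trace thus goes down the branch $\alpha_0,\gamma_0,\alpha_1,\dots$ forever. Put $h_i=h+(1+2\delta)i$. For $i\ge1$, the successive heights are:

| visit | $\alpha_i$ | $\kappa$ | $\gamma_i$ | $\kappa$ | $\alpha_{i+1}$ |
|---|---|---|---|---|---|
| height | $h_i$ | $h_i+i+2$ | $h_i+i+1+\delta$ | $h_i+2+\delta$ | $h_{i+1}$ |

The least height in this round is $h_i+O(1)$ on the left, and $h_i-d_i+O(1)$ on the right. Since $0\le d_i\le i$, there are three possibilities.

- If $\delta<0$, both degrees are $-\infty$.
- If $\delta>0$, both degrees are $+\infty$.
- If $\delta=0$, the left degree is $+\infty$. The right degree is $+\infty$ if $i-d_i$ tends to infinity, and is finite otherwise.

The context $\langle\cdot\rangle\mathsf I$ falls under $\delta=0$. By Lemma 3.3(4), this proves the "only if" direction, and the "if" direction in Case 1.

*Case 2: there is no rigid visit.* We show that the two degrees are equal. The right degree is at most the left one, since the orders on the right are at least as large. For the converse, it suffices to match the least height of each visit to some $\gamma_i$ on the right with a later height on the left that is no greater.

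Consider such a visit, at height $h'$. Its closure was created by a visit to $\alpha_i$. That visit called the closure $\kappa$ bound to $x$, on a stack starting with $\gamma_i$ and $i+1$ nodes labelled $\bot$. An entry of this stack gets visited. By Lemma 3.6, the left value $p$ of $\kappa$ therefore has its $l$-th bound variable as head, for some $l$, and the $l$-th entry is visited.

We have $l\ne1$, since no visit is rigid. We have $l\notin\{2,\dots,i+2\}$, since no $\bot$ node is visited. Hence $\mathrm{ord}(p)\ge i+3$.

Our visit to $\gamma_i$ is followed by a call to $\kappa$ at height $h'+1-i$. The left run then reaches the height
$$h'+1-i-\mathrm{ord}(p)\;<\;h'-i-d_i .$$
The right-hand side is the least height of the visit on the right, as required. ∎

**Theorem 7.2.** *Deciding whether $u_0\sim_{\mathcal{HA}}u_d$, given a program for the schedule $d$, is $\Pi^0_3$-hard.*

*Proof.* Let $A$ be a $\Pi^0_3$ set. There is a computable $f$ such that $e\in A$ exactly when all the sets $W_{f(e,n)}$, for $n\in\mathbb N$, are finite. Enumerate these sets together, with at most one new element per stage, so that the $n$-th set grows only at stages $i\ge n$.

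Put $d_i=i-n$ if the $n$-th set grows at stage $i$, and $d_i=0$ if none does. Then $i-d_i$ tends to infinity exactly when all the sets are finite. We conclude by Proposition 7.1. ∎

## 8 No Effective Trees

An equivalence on a countable set can always be represented by trees, by numbering its classes. A negative answer to Problem 18 thus needs some requirement on representations. We cannot ask for trees to be computable from arbitrary terms, since Böhm trees are not. We ask for it only when the classical trees of the term are already fully known.

**Definition 8.1 (Effective representations).** An *explicit term* is a closed term whose unsolvable nodes are all β-equal to $\Omega$, given together with a program computing its Böhm tree, including the $\bot$ leaves.

A *tree representation* of $\sim$ maps closed terms to possibly infinite labelled trees, in such a way that $t\sim u$ exactly when the two trees are equal. It is *effective* if an algorithm, given an explicit term and a position, returns the label at that position or reports that there is none.

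Böhm, Lévy–Longo and Berarducci trees coincide on explicit terms, and Nakajima trees can be computed from them. All four are thus effective.

**Theorem 8.2 (Negative answer to Problem 18).** *None of $\sim_{\mathcal W}$, $\sim_{\mathcal T}$, $\sim_{\mathcal{SA}}$, $\sim_{\mathcal{SA}_X}$ and $\sim_{\mathcal{HA}}$ has an effective tree representation.*

*Proof.* The reductions of Theorems 5.3, 6.5 and 7.2 produce explicit terms. In the first two, the Böhm trees are finite and visible in the syntax. In the third, they are given by $(\ast)$. Equality of computable trees is $\Pi^0_1$. An effective representation would therefore place a $\Pi^0_2$-, $\Sigma^0_2$- or $\Pi^0_3$-complete set in $\Pi^0_1$. ∎

**Trees up to Further Rules.** One may try to compare the classical trees up to a coarser relation, as Hyland does with finite η-expansions. His relation is decidable on finite trees, and is $\Pi^0_2$ in general. Our bounds exclude such descriptions too. The first four equivalences are undecidable on finite trees even with an oracle for the halting problem. The fifth has no $\Sigma^0_3$ description on computable trees.

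**Type Systems.** Filter models and relational models interpret a closed term by the set of its types.

**Corollary 8.3.** *Consider a type system with a decidable set of types, in which $\vdash t:A$ is decidable for closed normal forms $t$. Then having the same types does not coincide with lazy equivalence.*

*Proof.* On closed normal forms, having the same types is $\Pi^0_1$. We conclude by Theorem 5.3. ∎

## 9 Related Work

**Observations for Given Trees.** Several works keep the trees fixed and strengthen the observer. Lévy–Longo tree equality is obtained with non-determinism or the π-calculus [Sangiorgi 1994], with resources [Boudol and Laneve 1996], and with probabilistic choice [Dal Lago et al. 2014]. The equation $\lambda x.xx\sim_{\mathcal W}\lambda x.x(\lambda y.xy)$ is a standard example in this literature. For head reduction, Accattoli et al. [2025] and Lancelot et al. [2026] recover η-differences by counting interactions. We keep the pure contexts and the original observations.

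**Models of the Lazy λ-Calculus.** Ong and Di Gianantonio [2002] obtain a fully abstract model of the pure calculus as the observational quotient of a game model of Lévy–Longo trees. Theorem 4.4 provides a canonical tree for each equivalence class of terms. For PCF, Churchill et al. [2010] represent observational equivalence classes of innocent strategies without a quotient.

Laird [2003] gives an effectively presentable, fully abstract model of unary FPC, and derives full abstraction for the lazy calculus *with a convergence test*. Lemma 5.1 relies on the absence of such a test.

**Undecidability.** Lazy equivalence of *arbitrary* terms is known to be $\Pi^0_2$-complete; see Endrullis et al. [2012], who also encode totality by streams. That fact does not obstruct tree representations, since head equivalence has the same complexity. The new ingredient in Theorem 5.3 is Proposition 5.2. The closest analogue is Loader's theorem [2001] for finitary PCF. There, however, equivalence is $\Pi^0_1$, whereas lazy equivalence of normal forms is neither $\Pi^0_1$ nor $\Sigma^0_1$.

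**Techniques.** Running a term against a context through their trees is a familiar idea, found in game semantics and in the work of Curien [1998] and David [2001]. Our traces are an instance of it, annotated with heights. Blocking redexes with a variable that is later replaced by $\mathsf I$ is folklore. Constraints on self-applied variables also arise in the study of $X$-separability [Böhm and Tronci 1991]. Top normal forms are due to Berarducci [1996]. For the classes of active terms, see Severi and de Vries [2005].

## 10 Future Work

**Exact Bounds.** Theorem 5.3 is optimal. For the other four equivalences, we have proved only lower bounds. We also do not know whether they have canonical, non-effective trees comparable to saturated trees.

**Decidable Fragments.** Corollary 4.5(1) gives a class of normal forms on which lazy equivalence is decidable. Simply typable normal forms, tested by untyped contexts, are a natural next case.

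## 11 Conclusions

Lazy equivalence differs from Lévy–Longo tree equality only by finite η-expansions at nodes that repeat the head variable of an ancestor. Performing all the unobservable expansions gives a canonical tree. Yet deciding whether a single expansion is unobservable is as hard as lazy equivalence itself, even in a normal form. Effective trees, which describe head equivalence, thus exist neither for lazy equivalence nor for the other equivalences of Problem 18.
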